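\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\def\ZZ{{\mathbf Z}}
\def\AAA{{\mathbf A}}
\def\RR{{\mathbf R}}
\def\QQ{{\mathbf Q}}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cY{\mathcal{Y}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\def\frc{\mathfrak{c}}
\def\frm{\mathfrak{m}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mld}{mld}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a boundedness theorem]{A short proof of a boundedness
theorem for minimal log discrepancies on a fixed germ}
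\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,x)$ be a klt germ. For $\RR$-ideals with exponents in a finite set,
Musta\c{t}\u{a} and Nakamura bounded the order of the ideal of $x$ along divisors
computing the minimal log discrepancy. We give a short proof that needs neither the
theory of generic limits nor the ACC for log canonical thresholds. It rests on one
observation: along the successive truncations of an $\RR$-ideal, the log canonical
threshold of the maximal ideal has reached its final value as soon as it takes the
same value twice. We also prove directly that their boundedness conjecture implies
the ACC for minimal log discrepancies on the germ.
\end{abstract}

\maketitle

\section{Introduction}

Shokurov reduced the termination of flips to two conjectures on minimal log
discrepancies, one of which asserts that these invariants satisfy the ascending chain
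condition (ACC) \cite{Sho}. The analogous assertion for log canonical thresholds is a
theorem \cite{dFEM10,dFEM11,HMX}. On a fixed germ, Musta\c{t}\u{a} and Nakamura
\cite{MN} proposed to derive the ACC for minimal log discrepancies from a bound on
the divisors that compute them, and they established a weak form of this bound in
every dimension. Our purpose is to give a simpler proof of their theorem.

The ground field $k$ is algebraically closed, of characteristic $0$. Throughout, $X$
is a klt variety of dimension $n\geq 1$ and $x\in X$ is a closed point, with ideal
$\frm$. An \emph{$\RR$-ideal with exponents in} $I\subseteq\RR_{\geq 0}$ is a formal
product $\fra=\prod_j\fra_j^{\lambda_j}$ of finitely many nonzero ideals, with all
$\lambda_j\in I$. For a divisor $E$ over $X$, we write $k_E$ for its discrepancy and
$a_E(X,\fra)$ for its log discrepancy with respect to $(X,\fra)$; see \S2. The
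proposed bound is the following.

\begin{conjecture}[{\cite[Conjecture~1.1]{MN}}]\label{conj}
For each finite $I\subset\RR_{\geq 0}$ there is an integer $\ell$ such that, whenever
$\fra$ has exponents in $I$, some divisor $E$ with $k_E\leq\ell$ computes
$\mld_x(X,\fra)$.
\end{conjecture}

We refer to \cite{MN} for the cases of surfaces and of monomial ideals, and to
\cite{Kaw23,Kaw24} for threefolds. The weak form replaces $k_E$ by $\ord_E(\frm)$.

\begin{theorem}[{\cite[Theorem~1.2]{MN}}]\label{thm_main}
For each finite $I\subset\RR_{\geq 0}$ there is a positive integer $\ell$, depending
only on $(X,x)$ and $I$, such that every $\RR$-ideal $\fra$ with exponents in $I$ has
the following properties.
\begin{enumerate}
\item[i)] If $\mld_x(X,\fra)>0$, then $\ord_E(\frm)\leq\ell$ for every divisor $E$
computing $\mld_x(X,\fra)$.
\item[ii)] If $\mld_x(X,\fra)\leq 0$, then $\ord_E(\frm)\leq\ell$ for some divisor
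$E$ computing $\mld_x(X,\fra)$.
\end{enumerate}
\end{theorem}

Both parts will come from a single statement about the log canonical threshold of
$\frm$ with respect to $(X,\fra)$. We put
$$\tau(\fra)=\inf_{c_X(E)=x}\frac{a_E(X,\fra)}{\ord_E(\frm)}
\quad\text{if }\mld_x(X,\fra)\geq 0,\qquad
\tau(\fra)=-\infty\quad\text{otherwise}.$$
A divisor $E$ with center $x$ \emph{computes} $\tau(\fra)$ if it achieves the
infimum in the first case, and if $a_E(X,\fra)<0$ in the second. The $d$-th
\emph{truncation} of $\fra$ is $\fra_{(d)}=\prod_j(\fra_j+\frm^d)^{\lambda_j}$.

\begin{theorem}\label{thm_tau}
Fix positive real numbers $\lambda_1,\ldots,\lambda_r$. There are positive integers
$D$ and $\ell$ and a finite set $S$ such that for every $\RR$-ideal
$\fra=\prod_{j=1}^r\fra_j^{\lambda_j}$ we have
$$\tau(\fra)=\tau(\fra_{(D)})\in S,$$
and $\tau(\fra)$ is computed by a divisor $E$ with $k_E\leq\ell$ and
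$\ord_E(\frm)\leq\ell$.
\end{theorem}

The idea is to follow the nonincreasing sequence $\tau(\fra_{(d)})$. One application
of the Connectedness Theorem shows that if two consecutive terms agree, then they are
equal to $\tau(\fra)$. It thus suffices to bound the number of steps for which the
sequence can decrease strictly. To decrease for a given number of steps is a
constructible condition on a truncation of $\fra$. If there were no bound, some formal
$\RR$-ideal would give a sequence that decreases forever, and a log resolution of that
$\RR$-ideal shows that this cannot happen.

For comparison, the proof in \cite{MN} forms a generic limit of a sequence of
$\RR$-ideals, in the sense of \cite{dFM,Kol,dFEM11}. It then treats several cases,
according to the signs of the minimal log discrepancies of the sequence and of its
limit. It relies on the convergence of log canonical thresholds to that of the limit,
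on the specialization of divisors from the limit to the sequence, and on the ACC for
log canonical thresholds. None of these three results is used here, and of generic
limits only an elementary compactness property of constructible sets remains. Apart
from commutative algebra, we use log resolutions, also over $\widehat{\cO}_{X,x}$,
and the Connectedness Theorem. The ACC for log canonical thresholds on $(X,x)$
becomes a consequence (Remark~\ref{rem_lct}).

Several ideas are taken from earlier work. Lemma~\ref{lem_stop} is a variant of the
$\frm$-adic semicontinuity theorem of Koll\'ar \cite{Kol} and of de Fernex, Ein, and
Musta\c{t}\u{a} \cite[Theorem~1.4]{dFEM10}, and the use of connectedness for such a
purpose is due to the latter authors. Comparing two consecutive truncations makes
their preliminary reductions unnecessary. Nested cylinders over an uncountable field
were used in \cite[\S5]{dFM} to relate the ACC to finite determinacy. The passage from
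a lower bound on $\tau$ to Theorem~\ref{thm_main}\,i) is the one in \cite{MN}.
Finally, Theorem~\ref{thm_tau} contains \cite[Proposition~3.3]{MN}, a bound on $k_E$
when $\mld_x(X,\fra)\leq 0$, and a uniform lower bound for the positive values of
$\tau$. The last two statements were proved with generic limits in
\cite[Theorem~4.8 and Proposition~4.12]{Kaw21}, so what we claim as new is the
argument rather than these bounds.

We also give a short proof of the implication that motivates Conjecture~\ref{conj}.
The original one appeals to the ACC for log canonical thresholds and to Kawakita's
finiteness theorem \cite{Kaw14}, and both can be dispensed with. As usual, DCC stands
for the descending chain condition.

\begin{theorem}[{\cite[Theorem~1.5]{MN}}]\label{thm_acc}
Assume that Conjecture~\ref{conj} holds on $(X,x)$, and let $J\subset\RR_{\geq 0}$
satisfy DCC. Then the nonnegative numbers of the form $\mld_x(X,\fra)$, where $\fra$
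has exponents in $J$, satisfy ACC.
\end{theorem}

Section~2 fixes the terminology and states the results that we quote.
Theorems~\ref{thm_tau} and~\ref{thm_main} are proved in \S3, and
Theorem~\ref{thm_acc} in \S4.

\section{Log discrepancies: notation and standard facts}

All our invariants depend only on the stalks at $x$ of the ideals involved, so we
take $X$ affine and put $R=\cO_{X,x}$. A \emph{divisor over} $X$ is a prime divisor
$E$ on a normal variety $Y$ with a proper birational morphism to $X$. Its image
$c_X(E)$ is its \emph{center}, and $k_E$ is its coefficient in $K_{Y/X}$. Since $X$ is
klt, we have $k_E+1>0$. Note that $c_X(E)=x$ if and only if $\ord_E(\frm)>0$. For
$\fra=\prod_j\fra_j^{\lambda_j}$ we set
$$a_E(X,\fra)=k_E+1-\sum_j\lambda_j\ord_E(\fra_j),\qquad
\mld_x(X,\fra)=\inf_{c_X(E)=x}a_E(X,\fra).$$
Following \cite{MN}, a divisor $E$ with center $x$ \emph{computes} $\mld_x(X,\fra)$
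if either $a_E(X,\fra)=\mld_x(X,\fra)\geq 0$ or $a_E(X,\fra)<0$. For $t\geq 0$, the
inequality $\tau(\fra)\geq t$ is equivalent to $\mld_x(X,\fra\cdot\frm^t)\geq 0$.

By a \emph{log resolution} of finitely many nonzero ideals we mean a proper birational
morphism $\pi\colon Y\to X$, with $Y$ nonsingular, together with a reduced simple
normal crossing divisor $\Sigma$ on $Y$, such that $\pi$ is an open immersion on
$Y\smallsetminus\Sigma$ and each of the ideals pulls back to the ideal of a divisor
supported on $\Sigma$. We always include $\frm$ among the ideals. A log resolution of
an $\RR$-ideal $\fra$ is one of its factors $\fra_j$, taken together. Let $\cF$ be the
set of components of $\Sigma$ that meet $\pi^{-1}(x)$. Then
\begin{equation}\label{eq_lc}
\mld_x(X,\fra)\geq 0\quad\Longleftrightarrow\quad
a_F(X,\fra)\geq 0\ \text{ for all }F\in\cF.
\end{equation}
The implication from right to left is the usual test for log canonicity on a log
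resolution \cite[\S2.3]{KM}. Conversely, suppose that $F\in\cF$ has $a_F(X,\fra)<0$.
If its center is not $x$, then $F$ meets a component $G$ with center $x$. The monomial
valuation with weights $(N,1)$ along a component of $F\cap G$ has center $x$ and log
discrepancy $Na_F(X,\fra)+a_G(X,\fra)$, which is negative for $N\gg 0$.

\begin{lemma}\label{lem_res}
Let $(Y,\Sigma)$ be a log resolution of $\fra$. If $\mld_x(X,\fra)\geq 0$, or if every
$\fra_j$ contains a power of $\frm$, then some component of $\Sigma$ computes
$\tau(\fra)$.
\end{lemma}

\begin{proof}
If $\mld_x(X,\fra)\geq 0$, let $t$ be the minimum of $a_F(X,\fra)/\ord_F(\frm)$ over
the components with center $x$. The other components have $\ord_F(\frm)=0$, so
\eqref{eq_lc} gives $\mld_x(X,\fra\cdot\frm^t)\geq 0$, and hence $\tau(\fra)=t$. If
$\mld_x(X,\fra)<0$, then $a_F(X,\fra)<0$ for some $F\in\cF$, so that
$\ord_F(\fra_j)>0$ for some $j$. When $\fra_j$ contains a power of $\frm$, this forces
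$c_X(F)=x$.
\end{proof}

We shall use the Connectedness Theorem of Shokurov and Koll\'ar in the following form.

\begin{theorem}\label{thm_conn}
Let $(Y,\Sigma)$ be a log resolution of an $\RR$-ideal $\frc$. The union of those
$F\in\cF$ with $a_F(X,\frc)\leq 0$ meets $\pi^{-1}(x)$ in a connected set.
\end{theorem}

Indeed, by \cite[Theorem~5.48]{KM}, if $\Delta$ is a simple normal crossing
$\QQ$-divisor on $Y$ such that $\pi_*\Delta$ is effective and $-(K_Y+\Delta)$ is
$\pi$-nef, then the union of the components of $\Delta$ with coefficient at least $1$
meets each fiber in a connected set. Write $\frc=\prod_i\frc_i^{\mu_i}$ and
$\frc_i\cO_Y=\cO_Y(-C_i)$. A small increase of the $\mu_i$ does not change which
$F\in\cF$ satisfy $a_F(X,\frc)\leq 0$, so we may assume that the $\mu_i$ are rational.
As each $-C_i$ is $\pi$-nef, we can take $\Delta=\sum_i\mu_iC_i-K_{Y/X}$, in which $F$
has coefficient $1-a_F(X,\frc)$.

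We need two further standard facts. The first concerns
$\widehat{X}=\Spec\widehat{R}$. The above definitions make sense on $\widehat{X}$, log
resolutions exist, and log canonicity can be tested on any of them (see \cite{Tem} and
\cite[\S2 and Appendix~A]{dFEM11}). Hence \eqref{eq_lc} and Lemma~\ref{lem_res} hold
on $\widehat{X}$, with the same proofs. Base change identifies the divisors over $X$
with center $x$ with the divisors over $\widehat{X}$ centered at the closed point. It
preserves $k_E$ and the orders of the ideals coming from $X$
\cite[Remark~2.6 and Lemma~2.7]{Kaw21}.

The second is due to Northcott and Rees. Since $R$ has dimension $n$ and an infinite
residue field, every ideal of $R$ has a reduction generated by $n$ elements
\cite[\S8.3]{HS}. An ideal and its reduction have the same integral closure, and
therefore the same order along every divisor with center $x$.

\section{Truncations: bounding the order of the maximal ideal}

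In this section we fix positive real numbers $\lambda_1,\ldots,\lambda_r$ and consider
$\RR$-ideals $\fra=\prod_{j=1}^r\fra_j^{\lambda_j}$. The formula
\begin{equation}\label{eq_min}
\ord_E(\fra_j+\frm^d)=\min\{\ord_E(\fra_j),\,d\ord_E(\frm)\}
\end{equation}
shows that $\tau(\fra_{(1)})\geq\tau(\fra_{(2)})\geq\cdots\geq\tau(\fra)$. We begin
with the key step.

\begin{lemma}\label{lem_stop}
If $\tau(\fra_{(d)})=\tau(\fra_{(d+1)})=t\geq 0$ for some $d\geq 1$, then
$\tau(\fra)=t$.
\end{lemma}

\begin{proof}
Take a common log resolution $(Y,\Sigma)$ of $\fra$, $\fra_{(d)}$, and
$\fra_{(d+1)}$. For $F\in\cF$ put
$$u_F=a_F(X,\fra_{(d)}\cdot\frm^t),\quad v_F=a_F(X,\fra_{(d+1)}\cdot\frm^t),\quad
w_F=a_F(X,\fra\cdot\frm^t).$$
We have $u_F\geq v_F\geq w_F$, and $v_F\geq 0$ by \eqref{eq_lc}. Let
$$\cA=\{F\in\cF\mid u_F=0\},\qquad\cB=\{G\in\cF\mid w_G<0\}.$$
The set $\cA$ is nonempty by Lemma~\ref{lem_res}. In view of \eqref{eq_lc}, we must
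show that $\cB$ is empty.

Let $F\in\cA$. Then $\ord_F(\frm)>0$, for otherwise $u_F=k_F+1>0$. Moreover $u_F=v_F$,
so for every $j$ the ideals $\fra_j+\frm^d$ and $\fra_j+\frm^{d+1}$ have the same
order along $F$. By \eqref{eq_min} this means that
\begin{equation}\label{eq_A}
\ord_F(\fra_j)\leq\ord_F(\frm^d)<\ord_F(\frm^{d+1})\quad\text{for all }j.
\end{equation}
In particular $w_F=u_F=0$. On the other hand, if $G\in\cB$, then $w_G<v_G$, whence
\begin{equation}\label{eq_B}
\ord_G(\fra_j)>\ord_G(\frm^{d+1})\quad\text{for some }j.
\end{equation}
At any point $y\in Y$, the ideals $\fra_j\cO_{Y,y}$ and $\frm^{d+1}\cO_{Y,y}$ and their
sum are principal. By Nakayama's lemma, one of the two contains the other. It follows
from \eqref{eq_A} and \eqref{eq_B} that $F\cap G=\emptyset$ for all $F\in\cA$ and
$G\in\cB$.

Now let $\frc=\fra_{(d)}^{\epsilon}\cdot\fra^{1-\epsilon}\cdot\frm^t$, with
$0<\epsilon\ll 1$. The number
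$$a_F(X,\frc)=\epsilon u_F+(1-\epsilon)w_F$$
is zero for $F\in\cA$ and negative for $F\in\cB$. It is positive for all other
$F\in\cF$, since these have $u_F>0$ and $w_F\geq 0$. By Theorem~\ref{thm_conn}, the
union of the members of $\cA\cup\cB$ meets $\pi^{-1}(x)$ in a connected set. As $\cA$
is nonempty and its members are disjoint from those of $\cB$, the set $\cB$ is empty.
\end{proof}

We next let the truncations vary. Regard $V_d=(R/\frm^d)^{rn}$ as an affine space over
$k$. A point $f=(f_{ji})\in V_d$ determines ideals
$\fra_{f,j}=(f_{j1},\ldots,f_{jn})+\frm^d$ on $X$, and so an $\RR$-ideal
$\fra_f=\prod_{j=1}^r\fra_{f,j}^{\lambda_j}$. The next lemma is the familiar
consequence of resolution in families.

\begin{lemma}\label{lem_family}
The function $f\mapsto\tau(\fra_f)$ takes finitely many values on $V_d$, each of them
on a constructible set. Moreover, there is an integer $\ell_d$ such that every
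$\tau(\fra_f)$ is computed by a divisor $E$ with $k_E\leq\ell_d$ and
$\ord_E(\frm)\leq\ell_d$.
\end{lemma}

\begin{proof}
By Noetherian induction, it is enough to show that every smooth, irreducible, locally
closed $T\subseteq V_d$ has a dense open subset on which $\tau(\fra_f)$ is constant and
such a bound holds. Lifting a basis of $R/\frm^d$ to $\cO(X)$, we obtain ideals
$\mathfrak{A}_j$ on $X\times T$ that restrict to $\fra_{f,j}$ on each $X\times\{f\}$.
Let $(\cY,\Sigma)$ be a log resolution of
$\frm\cO_{X\times T},\mathfrak{A}_1,\ldots,\mathfrak{A}_r$. By generic smoothness,
after shrinking $T$ we may assume that $\cY$ and all strata of $\Sigma$ are smooth and
surjective over $T$.

Each fiber $(\cY_f,\Sigma_f)$ is then a log resolution of $\fra_f$, and adjunction
gives $K_{\cY_f/X}=K_{\cY/X\times T}\vert_{\cY_f}$. Thus, for a component $F$ of
$\Sigma_f$, the vector
$$\big(k_F,\ \ord_F(\frm),\ \ord_F(\fra_{f,1}),\ldots,\ord_F(\fra_{f,r})\big)$$
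equals the corresponding vector of the component of $\Sigma$ containing $F$. The
finite set of these vectors is therefore independent of $f\in T$. By
Lemma~\ref{lem_res}, this set determines $\tau(\fra_f)$, and one of the $F$ computes
$\tau(\fra_f)$.
\end{proof}

The inverse limit of the $V_d$ is $\widehat{R}^{\,rn}$. For $f$ in this limit, or in
some $V_e$ with $e\geq d$, we denote by $f_d$ its image in $V_d$.

\begin{lemma}\label{lem_formal}
Let $f\in\widehat{R}^{\,rn}$. If $\tau(\fra_{f_d})\geq 0$ for all $d$, then
$\tau(\fra_{f_d})$ is constant for $d\gg 0$.
\end{lemma}

\begin{proof}
Put $\frb_j=(f_{j1},\ldots,f_{jn})\subseteq\widehat{R}$. For every $E$ with center $x$
and every $d$, we have
$$0\leq a_E(X,\fra_{f_d})
=k_E+1-\sum_j\lambda_j\min\{\ord_E(\frb_j),\,d\ord_E(\frm)\}.$$
Letting $d\to\infty$, we see that the $\frb_j$ are nonzero and that
$\frb=\prod_j\frb_j^{\lambda_j}$ has nonnegative minimal log discrepancy at the closed
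point of $\widehat{X}$. By Lemma~\ref{lem_res}, some divisor $E$ computes
$\tau(\frb)$. For $d\geq\max_j\ord_E(\frb_j)$ we get
\[
\tau(\frb)\leq\tau(\fra_{f_d})\leq\frac{a_E(X,\fra_{f_d})}{\ord_E(\frm)}
=\frac{a_E(\widehat{X},\frb)}{\ord_E(\frm)}=\tau(\frb).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_tau}]
By \eqref{eq_min}, the assertions involve each $\fra_j$ only through its orders along
the divisors with center $x$. Passing to reductions, we may therefore restrict to
those $\fra$ for which every $\fra_jR$ has $n$ generators. A choice of generators
gives $f\in R^{rn}$ with $\fra_{(d)}=\fra_{f_d}$ for all $d$.

We first find $D$. By \eqref{eq_lc} and Lemma~\ref{lem_res}, the invariant $\tau$ is
read off from a log resolution, so it is unchanged when $k$ is replaced by a larger
algebraically closed field. For this step we may thus assume that $k$ is uncountable.
Consider the sets
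$$B_d=\{g\in V_d\mid\tau(\fra_{g_1})>\tau(\fra_{g_2})>\cdots>\tau(\fra_{g_d})
\geq 0\}.$$
They are constructible by Lemma~\ref{lem_family}, and for $e\geq d$ the projection
$p_{e,d}\colon V_e\to V_d$ maps $B_e$ into $B_d$. We claim that one of them is empty.

Suppose not. Over $k$, a decreasing sequence of nonempty constructible subsets of a
variety has a common point: their closures stabilize, all the sets contain dense open
subsets of the stable closure, and a variety over an uncountable algebraically closed
field is not a countable union of proper closed subsets. By Chevalley's theorem, this
shows that $B'_d=\bigcap_{e\geq d}p_{e,d}(B_e)$ is nonempty. Applied to the sets
$p_{d+1,d}^{-1}(g)\cap p_{e,d+1}(B_e)$ with $e>d$, it also shows that every
$g\in B'_d$ lifts to $B'_{d+1}$. We obtain an element of $\widehat{R}^{\,rn}$ whose
image lies in $B_d$ for every $d$, and this contradicts Lemma~\ref{lem_formal}.

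Choose $D$ with $B_D=\emptyset$. If $\tau(\fra_{(D)})=-\infty$, then also
$\tau(\fra)=-\infty$. Otherwise, since $f_D\notin B_D$, we have
$\tau(\fra_{(d)})=\tau(\fra_{(d+1)})\geq 0$ for some $d<D$, and
Lemma~\ref{lem_stop} gives $\tau(\fra)=\tau(\fra_{(d)})$. In both cases
$\tau(\fra)=\tau(\fra_{(D)})$.

We now return to the original field and apply Lemma~\ref{lem_family} to $V_D$. It
shows that $\tau(\fra_{(D)})$ lies in a finite set $S$, and is computed by a divisor
$E$ with $k_E\leq\ell_D$ and $\ord_E(\frm)\leq\ell_D$. Since
$a_E(X,\fra)\leq a_E(X,\fra_{(D)})$ and $\tau(\fra)=\tau(\fra_{(D)})$, the same
divisor computes $\tau(\fra)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Apply Theorem~\ref{thm_tau} to the positive elements $\lambda_1,\ldots,\lambda_r$ of
$I$. After multiplying together the factors with equal exponent, and inserting or
removing trivial factors, any $\fra$ with exponents in $I$ takes the form
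$\prod_{j=1}^r\fra_j^{\lambda_j}$.

Suppose that $\mld_x(X,\fra)\leq 0$. Then $\tau(\fra)$ is $0$ or $-\infty$, according
as $\mld_x(X,\fra)$ is zero or negative. In either case a divisor computing
$\tau(\fra)$ computes $\mld_x(X,\fra)$. This proves ii), with a bound on $k_E$ as well.

Suppose that $\mld_x(X,\fra)>0$. Then $\tau(\fra)>0$, because the infimum defining it
is attained. Hence $\tau(\fra)\geq\delta$, where $\delta$ is the least positive element
of $S$. Every divisor $E$ computing $\mld_x(X,\fra)$ now satisfies
$$\delta\cdot\ord_E(\frm)\leq a_E(X,\fra)=\mld_x(X,\fra)\leq\mld_x(X,\cO_X).$$
We obtain i) by enlarging $\ell$ so that $\ell\geq\mld_x(X,\cO_X)/\delta$.
\end{proof}

\section{Consequences for ACC}

In this section we prove Theorem~\ref{thm_acc}. As in \cite[\S6]{MN}, we replace the
exponents by their limits. The simplification comes from applying
Conjecture~\ref{conj} without first asking whether the resulting pairs are log
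canonical.

\begin{lemma}\label{lem_limit}
Let $(\fra_i)_{i\geq 1}$ be $\RR$-ideals with exponents in a DCC set $J$, such that
$\mld_x(X,\fra_i)\geq 0$. Discard the factors that are trivial at $x$ or have exponent
$0$.
\begin{enumerate}
\item[i)] Along a subsequence, $\fra_i=\prod_{j=1}^r\fra_{ij}^{\lambda_{ij}}$ with $r$
fixed, and each $(\lambda_{ij})_i$ is nondecreasing with a finite limit $\lambda_j$.
\item[ii)] Put $\fra'_i=\prod_{j=1}^r\fra_{ij}^{\lambda_j}$, and let $E_i$ be divisors
with center $x$ and with $k_{E_i}$ bounded above. Along a further subsequence,
$a_{E_i}(X,\fra'_i)$ is a constant $A$, and
$A=\lim_{i\to\infty}a_{E_i}(X,\fra_i)\geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The positive elements of $J$ are bounded below by some $\epsilon>0$. For every divisor
$E$ with center $x$, we have $\ord_E(\fra_{ij})\geq 1$ and
$$\sum_j\lambda_{ij}\ord_E(\fra_{ij})\leq k_E+1.$$
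Taking a fixed $E$, we see that the exponents and the number of factors are bounded.
This gives i), since any sequence in $J$ has a nondecreasing subsequence. Taking
$E=E_i$, we see that the integers $\ord_{E_i}(\fra_{ij})$ are bounded. The $k_{E_i}$
are also bounded, and they lie in $\frac{1}{q}\ZZ$ if $qK_X$ is Cartier. Along a
subsequence all these numbers are independent of $i$, and ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_acc}]
Suppose that the numbers $m_i=\mld_x(X,\fra_i)\geq 0$ increase strictly, where the
$\fra_i$ have exponents in $J$. We use Lemma~\ref{lem_limit}, taking for $E_i$ the
divisor computing $\mld_x(X,\fra'_i)$ that Conjecture~\ref{conj} provides for
$I=\{\lambda_1,\ldots,\lambda_r\}$. Since $a_{E_i}(X,\fra_i)\geq m_i$, we have
$A\geq\sup_im_i$, so $A>m_i$ for all $i$. But $E_i$ computes $\mld_x(X,\fra'_i)$ and
$A\geq 0$, hence
$$A=\mld_x(X,\fra'_i)\leq\mld_x(X,\fra_i)=m_i,$$
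a contradiction.
\end{proof}

\begin{remark}\label{rem_lct}
With Theorem~\ref{thm_tau} in place of the conjecture, the same argument recovers the
ACC for log canonical thresholds on $(X,x)$, proved in \cite{dFEM11}. Suppose that the
$\frb_i$ have exponents in a DCC set and that the thresholds
$$c_i=\lct_x(X,\frb_i)=\sup\{c\geq 0\mid\mld_x(X,\frb_i^c)\geq 0\}$$
are finite and strictly increasing. The $\RR$-ideals $\fra_i=\frb_i^{c_i}$ again have
exponents in a DCC set, so Lemma~\ref{lem_limit} applies. Along a subsequence on which
the exponents of the $\frb_i$ are nondecreasing, we have $\lambda_{ij}<\lambda_j$ for
all $i$ and $j$, and therefore $\mld_x(X,\fra'_i)<0$. Theorem~\ref{thm_tau} gives
divisors $E_i$ with center $x$, with $k_{E_i}$ bounded, and with
$a_{E_i}(X,\fra'_i)<0$. This contradicts Lemma~\ref{lem_limit}\,ii).
\end{remark}

\end{document}
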